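\documentclass[prl,aps,twocolumn,superscriptaddress]{revtex4-2}

\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}

\newcommand{\vect}[1]{\bm{#1}}
\newcommand{\mc}[1]{{\cal #1}}
\newcommand{\dd}{{\rm d}}

\begin{document}

\title{A topological fluctuation theorem with hidden vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The topological fluctuation theorem fixes the odds of opposite windings of a closed Brownian trajectory, provided that all vorticity sits in vortex cores and that the winding around every core is recorded. We remove both conditions in two dimensions. For an arbitrary force, we prove that the winding numbers are distributed as a mixture of sums of independent coin tosses, whose odds are set by circulations along simple loops. As a result, the log-odds per turn around a single vortex of strength $\gamma$ lie between $\gamma-H_-$ and $\gamma+H_+$, where $H_+$ and $H_-$ are the total positive and negative vorticity elsewhere. This holds for every duration, winding number and potential. The bounds are optimal, since every value strictly between them is produced by some potential. In three or more dimensions, by contrast, one hidden vortex is enough to allow every real value.
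\end{abstract}

\maketitle

\section*{Introduction}

Topology constrains physical systems in ways that survive changes of microscopic detail. An electron that circles a solenoid acquires a phase set by the enclosed flux~\cite{AB}, vortices drive phase transitions in two dimensions~\cite{KT}, and winding numbers measure the entanglement of Brownian paths and polymers~\cite{Spitzer,Edwards}. The winding statistics of planar diffusion are known in detail around one point, including a point vortex~\cite{Wen}, and in part around two points~\cite{Giraud,Hannay}. For more general forces exact distributions are rarely available, and one looks instead for relations that do not require solving the dynamics.

Fluctuation theorems are relations of this kind~\cite{Evans,GC,LS,AG,Seifert}. Mahault, Tang and Golestanian~\cite{MTG} gave them a topological form. If the non-conservative force comes from vortices of dimensionless strengths $\gamma_i$, the winding numbers $\vect n=(n_1,\dots,n_m)$ of closed trajectories of duration $t$ obey
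\begin{equation}
p(\vect n,t)=e^{\vect\gamma\cdot\vect n}\,p(-\vect n,t)
\label{eq:MTG}
\end{equation}
in any potential. This requires that no vorticity lie outside the cores and that every core be monitored. Their simulations showed that the relation fails when only some of the vortices are followed. Summing Eq.~\eqref{eq:MTG} over the hidden windings gives no evident control of this failure, because those windings are unbounded.

Partial observation has mostly been studied on discrete Markov networks~\cite{PE}. There, cycle affinities bound ratios of waiting-time distributions and of propagators, and the proofs reverse only part of a trajectory~\cite{vdM,Liang,Deg}. Closest to our question, Fiusa \emph{et al.}~\cite{Fiusa} bound the log-odds of opposite currents during one excursion from a visible state by the largest affinity. They assume that the hidden region has no cycles of its own, or that the current is counted only at its boundary, and note that the bound can fail otherwise. A winding number accumulates along the whole path, among arbitrarily many hidden loops, and meets neither condition. Exact symmetries are also known for cycle counts. They cover loop-erased cycles through a common state~\cite{Jia}, and include a binomial law for the direction in which a given cycle, or a family of cycles of equal affinity, is traversed~\cite{PGJ}. Measuring such counts requires resolving the cycles.

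Here we obtain a fluctuation theorem for the winding around a single point in an arbitrary planar force field. We combine the reversal of individual cycles with the classical encoding of walks by heaps of cycles~\cite{CF,Viennot,Wilson,FM}, which allows all cycles of a trajectory to be reversed independently. We then use the fact that a simple planar loop winds at most once around any point, which also underlies Kenyon's analysis of spanning forests on an annulus~\cite{Kenyon}. We first state the theorem and derive it from a representation of the joint winding distribution that contains the planar case of Eq.~\eqref{eq:MTG}. We then show that the bounds are optimal and have no analog in higher dimensions, and derive further inequalities for several vortices.

\section*{Results}

An overdamped particle with mobility $\mu$ and diffusivity $D=\mu k_{\rm B}T$ follows the Langevin equation
\begin{equation}
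\dot{\vect r}=D\,\vect a(\vect r)+\sqrt{2D}\,\vect\xi,
\qquad \vect a\equiv\frac{\vect F}{k_{\rm B}T},
\label{eq:Lang}
\end{equation}
with $\vect\xi$ a unit Gaussian white noise. We assume only that the stationary force $\vect F$ is smooth on a connected open region $\Omega$ of the plane. Trajectories that leave $\Omega$ are discarded. As in Ref.~\cite{MTG}, we consider trajectories that return at time $t$ to their starting point $\vect x_0$, which has an arbitrary distribution $P_0$ on $\Omega$. Relative to free Brownian loops, a trajectory in $\Omega$ has the Onsager--Machlup (Girsanov) weight
\begin{equation}
\exp\left[\frac{\Gamma}{2}-\int_0^t\dd\tau\,V(\vect r(\tau))\right],
\label{eq:weight}
\end{equation}
where $\Gamma=\oint\vect a\circ\dd\vect r$ is the dissipated heat in units of $k_{\rm B}T$ and $V=D(|\vect a|^2/4+\nabla\cdot\vect a/2)$. We take the total weight to be finite, as it always is for a fixed starting point.

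Let $p(n,t)$ be the probability that the trajectory winds $n$ times counterclockwise around a point $\vect z\notin\Omega$. This point need not carry a vortex, since removing a point from $\Omega$ does not affect planar diffusion. We suppose that $\Omega$ contains a simple (non-self-intersecting) loop around $\vect z$, so that $p(n,t)>0$ for all $n$. Define
\begin{equation}
A_-=\inf_C\oint_C\vect a\cdot\dd\vect r,\qquad
A_+=\sup_C\oint_C\vect a\cdot\dd\vect r,
\label{eq:Apm}
\end{equation}
where $C$ runs over the piecewise smooth, counterclockwise simple loops in $\Omega$ that enclose $\vect z$. Our fluctuation theorem states that, for all $n\ge1$ and $t>0$,
\begin{equation}
A_-\;\le\;\alpha_n(t)\equiv\frac1n\ln\frac{p(n,t)}{p(-n,t)}\;\le\;A_+ .
\label{eq:main}
\end{equation}
We call $\alpha_n(t)$ the slope. Both inequalities are strict unless $A_-=A_+$. The bounds do not depend on the conservative part of the force, on $P_0$, or on time.

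The bounds are explicit when the force consists of finitely many point vortices and a field that is smooth on the whole plane, and $\Omega$ is the plane without the cores and $\vect z$. Let $\gamma$ be the strength of the vortex at $\vect z$, possibly zero. Let $H_+\ge0$ and $H_-\ge0$ be the total positive and negative vorticity of $\vect a$ away from $\vect z$, counting both the other cores and the distributed part. The circulation along a simple loop is the vorticity it encloses, so it lies between $\gamma-H_-$ and $\gamma+H_+$. Either end is approached by taking disjoint disks that capture the vorticity of one sign and joining them to a small disk around $\vect z$ by narrow corridors. Hence $A_\pm=\gamma\pm H_\pm$, and
\begin{equation}
e^{n(\gamma-H_-)}\;\le\;\frac{p(n,t)}{p(-n,t)}\;\le\;e^{n(\gamma+H_+)} .
\label{eq:mainH}
\end{equation}
For $H_\pm=0$ this is the single-vortex theorem of Ref.~\cite{MTG}. In general, a hidden vortex shifts the slope by at most its own strength, however often the particle circles it.

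We derive Eq.~\eqref{eq:main} from a stronger statement about the joint winding numbers $\vect n$ around any $m$ marked points outside $\Omega$. Consider first a closed walk on a square lattice. Erasing its loops in the order in which they form splits it into simple cycles. We show in the Methods that any subset of these cycles can be reversed to give another closed walk with the same starting point and the same unoriented steps. This partitions the closed walks into families, within which every assignment of orientations occurs exactly once.

The integral of $V$ in Eq.~\eqref{eq:weight} is the same for all members of a family. The heat is $\Gamma=\sum_k\epsilon_kA_k$, where $\epsilon_k=\pm1$ is the orientation of cycle $k$ and $A_k$ is its counterclockwise circulation. The weight therefore factorizes, and within a family the orientations are independent, with
\begin{equation}
{\rm Prob}(\epsilon_k=\pm1)=\frac{e^{\pm A_k/2}}{2\cosh(A_k/2)} .
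\label{eq:coin}
\end{equation}
By the Jordan curve theorem, cycle $k$ winds $\epsilon_k$ times around each point in the set $S_k$ of marked points that it encloses, and zero times around the others. Dropping the cycles with $S_k$ empty, we obtain
\begin{equation}
\vect n=\sum_{k=1}^{K}\epsilon_k\,\vect 1_{S_k},
\label{eq:rep}
\end{equation}
where $\vect 1_S$ is the indicator vector of $S$.

We prove in the Methods that this representation survives the continuum limit, in the following sense. For the dynamics~\eqref{eq:Lang} there is a random finite list $\mc L=((S_1,A_1),\dots,(S_K,A_K))$ such that Eq.~\eqref{eq:rep} holds in distribution, with signs that are independent given $\mc L$ and obey Eq.~\eqref{eq:coin}. Each $S_k$ is nonempty, and $A_k$ is a limit of circulations along counterclockwise simple loops in $\Omega$ that enclose exactly the marked points $S_k$.

Now mark only $\vect z$, so that $n=\sum_k\epsilon_k$ and $A_-\le A_k\le A_+$. Given $\mc L$, the set $J$ of positive signs has probability proportional to $w(J)=\exp\sum_{k\in J}A_k$. The windings $-n$ and $n$ correspond to sets $J$ and $J'$ of sizes $(K-n)/2$ and $(K+n)/2$. If these are not non-negative integers, neither winding occurs. Otherwise each $J$ lies in $M=\binom{(K+n)/2}{n}$ sets $J'$, and each $J'$ contains the same number $M$ of sets $J$. Counting the pairs $J\subset J'$ gives
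\begin{equation}
\sum_{J'}w(J')=\sum_Jw(J)\,\frac1M\sum_{J'\supset J}\exp\sum_{k\in J'\setminus J}A_k .
\end{equation}
Averaging over $\mc L$ yields the exact relation
\begin{equation}
\frac{p(n,t)}{p(-n,t)}=\left\langle e^{A_{k_1}+\dots+A_{k_n}}\right\rangle_{-n}.
\label{eq:identity}
\end{equation}
The average is conditioned on total winding $-n$, and $k_1,\dots,k_n$ are $n$ distinct clockwise loops chosen uniformly at random. Every term in the exponent lies in $[A_-,A_+]$, which proves Eq.~\eqref{eq:main}. Reversing the whole trajectory would involve all of its heat, whereas changing $-n$ into $n$ only requires reversing $n$ simple loops.

\paragraph*{Optimality and a converse.}
Fix the starting point, $n$ and $t$. Add to the force $-\nabla U$, where $U$ is any smooth potential with compact support in $\Omega$. If $A_-<A_+$, the values taken by the slope are exactly
\begin{equation}
\{\alpha_n(t)\}_U=(A_-,A_+),
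\label{eq:range}
\end{equation}
as we prove in the Methods by confining the particle near a chosen loop. No bound that is independent of the potential can therefore improve on Eq.~\eqref{eq:main}, even for one value of $n$ and $t$. In the setting of Eq.~\eqref{eq:mainH} we also obtain a converse to the theorem of Ref.~\cite{MTG}: the ratio $p(n,t)/p(-n,t)$ is independent of the potential if and only if there is no vorticity away from $\vect z$.

A weaker form of protection survives with hidden vorticity. If $\gamma>H_-$, then $p(n,t)>p(-n,t)$ for all $n\ge1$, all times and all potentials. If $\gamma<H_-$, some potential reverses the inequality. For a vortex of total strength $\gamma_{\rm c}>0$ spread over a smooth core of positive vorticity, such as a Lamb--Oseen vortex, the slope around any point obeys $0<\alpha_n(t)<\gamma_{\rm c}$. For the array of Ref.~\cite{MTG}, with two vortices of strength $\gamma>0$ and two of strength $-\gamma$, the possible slopes around one positive vortex fill the interval $(-\gamma,2\gamma)$.

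\paragraph*{Higher dimensions.}
The restriction to the plane is necessary. Consider the setting of Ref.~\cite{MTG} in $d\ge3$, with several disjoint vortices of codimension two. Suppose that vortex 1 is observed and that a hidden vortex 2 has $\gamma_2\ne0$. For every integer $j$ there is now a simple loop that links vortex 1 once, vortex 2 exactly $j$ times, and no other vortex. Closed trajectories in a thin tube around this loop have $n_2=jn_1$, so their slope is $\gamma_1+j\gamma_2$. The confinement argument in the Methods then gives
\begin{equation}
\{\alpha_n(t)\}_U=\mathbb R\qquad(d\ge3),
\label{eq:range3}
\end{equation}
however weak the hidden vortex is. Parallel vortex lines do obey Eq.~\eqref{eq:mainH} when the axial motion decouples from the transverse motion.

\paragraph*{Several vortices.}
Return to the plane, let all vorticity sit in point vortices, and mark all of them. Then $A_k=\sum_{i\in S_k}\gamma_i$, so a configuration of signs has weight proportional to $e^{\vect\gamma\cdot\vect n/2}$. The potential, the duration and the vortex positions enter only through the distribution of the number of coins attached to each subset of vortices. In particular,
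\begin{equation}
\tilde p(\vect n)\equiv e^{-\vect\gamma\cdot\vect n/2}\,p(\vect n,t)
\end{equation}
is a positive combination of laws of the form~\eqref{eq:rep} with \emph{fair} coins. Flipping all coins gives $\tilde p(\vect n)=\tilde p(-\vect n)$, which is Eq.~\eqref{eq:MTG}.

The representation contains more than this symmetry. For two vortices it constrains the reversal of one winding alone:
\begin{equation}
p(n_1,n_2,t)\ge e^{\gamma_1n_1}\,p(-n_1,n_2,t)\quad(n_1,n_2\ge0).
\label{eq:partial}
\end{equation}
To see this, fix $\mc L$ and write $n_1=X+B$ and $n_2=Y+B$. Here $X$, $Y$ and $B$ are the sums of the fair coins of types $\{1\}$, $\{2\}$ and $\{1,2\}$. Pairing the values $\pm b$ of $B$, the contribution of $\mc L$ to $\tilde p(n_1,n_2)-\tilde p(-n_1,n_2)$ is a positive multiple of
\begin{align}
\sum_{b>0}P_B(b)\,&\big[P_X(n_1-b)-P_X(n_1+b)\big]\nonumber\\
\times&\big[P_Y(n_2-b)-P_Y(n_2+b)\big].
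\end{align}
Both brackets are non-negative, because a symmetric binomial law decreases with the modulus of its argument at fixed parity. This proves Eq.~\eqref{eq:partial}. It does not follow from Eq.~\eqref{eq:MTG}, which would allow a distribution supported on $\pm(1,-1)$. Even without driving, it says that in any potential two windings of given magnitudes are at least as likely to have equal signs as opposite signs. This complements Hannay's calculation of the winding correlation for free loops~\cite{Hannay}.

Finally, Ref.~\cite{MTG} observed numerically that, for the total winding around the positive vortices of their array, motion against the flow is more likely than Eq.~\eqref{eq:MTG} would suggest. Let $G$ be a group of vortices of equal strength $\gamma>0$, and suppose that all other vorticity is negative. If $G$ is a single vortex and $H_->0$, Eq.~\eqref{eq:mainH} and its strictness give $p(-n,t)>e^{-\gamma n}p(n,t)$ for every $n\ge1$. For any such group, the distribution $p_G$ of the total winding $n=\sum_{i\in G}n_i$ satisfies
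\begin{equation}
\sum_{n\ge\ell}p_G(n,t)\le\sum_{n\ge\ell}e^{\gamma n}\,p_G(-n,t)
\label{eq:group}
\end{equation}
for every $\ell$. Indeed, marking only $G$ gives $n=\sum_k\epsilon_k|S_k|$ with $A_k\le\gamma|S_k|$. After reweighting by $e^{-\gamma n/2}$ at fixed $\mc L$, the signs are still independent and each is positive with probability at most $1/2$. Hence $\langle g(n)\rangle\le\langle g(-n)\rangle$ in the reweighted law for every nondecreasing $g$. Taking $g(n)=e^{\gamma n/2}$ for $n\ge\ell$ and zero otherwise, undoing the reweighting, and averaging over $\mc L$ gives Eq.~\eqref{eq:group}. This establishes the observed sign for closed trajectories, in summed form. We make no claim for the open trajectories used in those simulations.

\section*{Discussion}

We have determined how much of the topological fluctuation theorem remains when vorticity is hidden from the observer. Without hidden vorticity the slope is a single number. With it, the slope ranges over an explicit interval in the plane, and a hidden vortex frees it completely in higher dimensions. The difference comes from the Jordan curve theorem, which limits a simple planar loop to one turn around each source of vorticity.

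The planar result can be used for inference. One measured ratio, at any duration and with no knowledge of the potential, gives $H_+\ge\alpha_n(t)-\gamma$ and $H_-\ge\gamma-\alpha_n(t)$. The discrete argument also applies to any finite Markov network with bidirectional transitions. Reversing cycles preserves the number of visits to each state, and a simple cycle of nonzero current crosses a given edge at most once. Equations~\eqref{eq:main} and~\eqref{eq:identity} thus hold for the net current through one edge along closed trajectories, with $A_\pm$ the extreme affinities of the cycles through that edge.

Our proofs concern closed trajectories of overdamped particles with constant diffusivity. Inertia or self-propulsion adds degrees of freedom, so that loops in state space need not project onto simple planar loops. Whether bounds of this type survive in those systems is an open question.

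\onecolumngrid
\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section*{Methods}

\subsection*{Independent reversal of the cycles of a closed walk.}

We use Viennot's bijection between walks and heaps of cycles~\cite{Viennot}, and include a proof in the language of the stacks of Wilson's algorithm~\cite{Wilson}. A \emph{cycle} is an oriented closed path with distinct sites and no preferred starting point. A step followed by its reverse counts as a cycle of length two. A \emph{word} is a finite sequence of cycles. Two words are \emph{equivalent} if they differ by exchanges of consecutive cycles that have no common site. A word is \emph{anchored} if each of its cycles contains $\vect x_0$ or meets a later cycle. This property is preserved by equivalence. The \emph{exit list} of a site $v$ records the steps out of $v$, in the order of the cycles that contain $v$. We show in three steps that loop erasure is a bijection from closed walks at $\vect x_0$ to equivalence classes of anchored words.

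(i) Two words are equivalent if and only if they have the same exit lists. Exchanges clearly preserve the lists. Conversely, suppose that the lists agree. Let $c$ be the first cycle of one word, and let $c'$ be the earliest cycle of the other word that meets $c$, say at $v$. Both supply the first entry of the list at $v$, so they share a step $v\to v'$. Since $c'$ is also the earliest cycle through $v'$, they share the next step as well, and continuing gives $c'=c$. This cycle meets none of its predecessors and can be moved to the front. We delete it from both words and conclude by induction.

(ii) Follow a closed walk. Whenever it reaches a site of the path retained so far, remove the cycle just closed and append it to the word. At the end only $\vect x_0$ is retained. A step out of $v$ is always removed before the walk leaves $v$ again. The exit lists of the word are therefore the exits of the walk in chronological order, and they determine the walk. A cycle closed at $v\ne\vect x_0$ leaves behind a retained step into $v$, which is removed with a later cycle. The word is thus anchored.

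(iii) Given an anchored word, start at $\vect x_0$ and always take the first unused exit. Every site has as many incoming as outgoing steps, so the walk can only stop at $\vect x_0$, with the list there exhausted. The unused steps are then also balanced at every site. Suppose that some remain, and let $c$ be the last cycle with an unused step $v\to v'$. By balance $v'$ has an unused exit, so the final entry of its list is unused. By the choice of $c$, that entry belongs to $c$. Continuing around $c$, we find that it supplies the final entry at each of its sites and that all these entries are unused. Then $c$ avoids $\vect x_0$ and meets no later cycle, which contradicts anchoring. The walk therefore uses all steps, and by (i) and (ii) its erased word is equivalent to the given one.

Equivalence and anchoring depend only on the sites of the cycles. Moreover, occurrences of the same unoriented cycle can never be exchanged, so they can be labeled consistently across a class. Forgetting orientations therefore partitions the closed walks into families. A family with $r$ cycles of length greater than two has exactly $2^r$ members, one for each choice of orientations. All members traverse the same unoriented edges with the same multiplicities. They have the same duration, range and time integral of $V$. Cycles of length two contribute neither heat nor winding.

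\subsection*{The continuum limit.}

We prove the representation~\eqref{eq:coin}--\eqref{eq:rep} with the weight~\eqref{eq:weight} multiplied by any bounded continuous function $\chi\ge0$ of the range of the trajectory. This extra freedom is used in the next subsection.

\emph{Localization.} Choose continuous functions $0=g_0\le g_1\le\dots\le1$ with compact support in $\Omega$, such that $g_j=1$ on any given compact subset of $\Omega$ for large $j$. The functions $\min_\tau g_j(\vect r(\tau))-\min_\tau g_{j-1}(\vect r(\tau))$ are non-negative, and they sum to the indicator that the trajectory stays in $\Omega$. A mixture of laws of the form~\eqref{eq:rep} is again of that form, so we may treat each term separately. We can thus assume that $\chi$ vanishes unless the trajectory stays in a fixed compact subset of $\Omega$. We then modify $\vect a$ away from this set so that it is smooth and compactly supported in the plane. In particular $V$ is bounded and continuous.

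\emph{Convergence of the winding distribution.} Let $N$ be a power of two and $h^2=4Dt/N$. Draw $\vect x_0$ from $P_0$, and let $\vect r_N$ be a uniformly chosen closed walk of $N$ steps on $\vect x_0+h\mathbb Z^2$, interpolated linearly on $[0,t]$. In axes rotated by $45^\circ$ it consists of two independent one-dimensional random walk bridges, so it converges in distribution to the Brownian loop $\vect r$~\cite{Liggett}. By Stirling's formula, the first half of $\vect r_N$ has a density with respect to the free walk that is bounded uniformly in $N$. The same holds for the second half run backward, and for each half of $\vect r$ with respect to Brownian motion.

For a free walk with positions $\vect x_k$ and steps $\vect\Delta_k$ on $[0,t/2]$, Taylor expansion gives
\begin{equation}
\int\vect a\cdot\dd\vect r=\sum_k\vect a(\vect x_k)\cdot\vect\Delta_k
+\frac12\sum_k\vect\Delta_k\cdot\nabla\vect a(\vect x_k)\,\vect\Delta_k+O(N^{-1/2}).
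\end{equation}
The $k$th contribution to the second term has conditional mean $D(t/N)\nabla\cdot\vect a(\vect x_k)$, and the deviations from these means have total variance $O(1/N)$. The first term is a martingale. Since $\vect a$ is Lipschitz, freezing it on dyadic time blocks $[\tau_i,\tau_{i+1}]$ of length $\delta$ changes this term by $O(\delta)$ in mean square. The line integral thus differs by $O(\delta+1/N)$ in mean square from
\begin{equation}
\Psi_\delta=\sum_i\vect a(\vect r(\tau_i))\cdot\big[\vect r(\tau_{i+1})-\vect r(\tau_i)\big]
+D\int_0^{t/2}\dd\tau\,\nabla\cdot\vect a(\vect r(\tau)),
\end{equation}
which is a continuous function of the path. The Stratonovich integral along Brownian motion likewise differs from $\Psi_\delta$ by $O(\delta)$ in mean square. The bounded densities transfer these estimates to both halves of the loops. Letting $N\to\infty$ and then $\delta\to0$ shows that $(\vect r_N,\Gamma[\vect r_N])$ converges in distribution to $(\vect r,\Gamma[\vect r])$.

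Each free step multiplies the conditional mean of $\exp(\pm2\int\vect a\cdot\dd\vect r)$ by $1+O(1/N)$. Applying the Cauchy--Schwarz inequality to the two halves gives $\sup_N\langle e^{\Gamma[\vect r_N]}\rangle<\infty$, so the weights~\eqref{eq:weight} are uniformly integrable. The winding numbers are locally constant on loops that avoid the marked points, and $\chi$ vanishes on loops that come close to them. Hence the total weight and the weight of each value of $\vect n$ both converge. A term with zero limiting weight can be dropped. Otherwise, the normalized lattice law of $\vect n$ converges to its continuum counterpart.

\emph{Convergence of the lists.} The factor $\chi$ is constant on each family of walks, so Eqs.~\eqref{eq:coin} and~\eqref{eq:rep} hold for every $N$, with a list $\mc L_N$ of length $K_N$. Its entries come from simple polygons in $\Omega$. By Green's theorem they satisfy $|A_k|\le A_*\equiv\int\dd^2r\,|\nabla\times\vect a|<\infty$, where $\vect a$ is the modified field.

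It remains to control $K_N$. If $K_N\ge mL$, some marked point $i$ is enclosed by at least $L$ of the cycles. Each sign satisfies $|\langle e^{i\theta\epsilon_k}\rangle|^2=1-\sin^2\theta/\cosh^2(A_k/2)$. By Fourier inversion, the probability that $n_i$ takes any specified value, given the list, is then at most
\begin{equation}
\eta_L=\frac1{2\pi}\int_{-\pi}^{\pi}\dd\theta\left[1-\frac{\sin^2\theta}{\cosh^2(A_*/2)}\right]^{L/2},
\end{equation}
which tends to zero as $L\to\infty$. For every integer $R\ge0$ it follows that
\begin{equation}
{\rm Prob}(K_N\ge mL)\le{\rm Prob}\big(\max_i|n_i|>R\big)+(2R+1)\,\eta_L .
\end{equation}
The first term is small for large $R$, uniformly in $N$, because the laws of $\vect n$ converge. Taking $L$ large then shows that the lengths $K_N$ are tight. Lists of bounded length form a compact set, so a subsequence of $\mc L_N$ converges in distribution to a finite list $\mc L$. The conditional law of $\vect n$ defined by Eqs.~\eqref{eq:coin} and~\eqref{eq:rep} is continuous in the list. The representation therefore passes to the limit, with entries that are limits of those of simple loops in $\Omega$.

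\subsection*{The range of the slope.}

We use two geometric facts. First, a simple loop around $\vect z$ can be smoothed and made to pass through any given point of $\Omega$ with an arbitrarily small change in circulation. To do so, join the point to the loop by an arc in $\Omega$ and pull a narrow finger along the arc. Second, let $\mc T$ be a thin tubular neighborhood of a smooth simple loop $C$ around $\vect z$. The region between $C$ and any other simple loop in $\mc T$ around $\vect z$ lies in $\mc T$. Their counterclockwise circulations differ by at most $\int_{\mc T}\dd^2r\,|\nabla\times\vect a|$, which vanishes with the width of $\mc T$.

\emph{Strictness.} Let $A_-<A_+<\infty$. By these facts there is a tube $\mc T$, centered on a loop through a point of the support of $P_0$, in which all simple loops around $\vect z$ have circulation at most some $A'<A_+$. Take $\chi=\min_\tau g(\vect r(\tau))$, where $0\le g\le1$ is continuous, compactly supported in $\mc T$, and equal to one on a thinner tube. Split the weight of trajectories using the factors $\chi$ and $1-\chi$. The first part gives positive weight to both $\pm n$, and by Eq.~\eqref{eq:identity} applied in $\mc T$ its slope is at most $A'$. In the second part, the weight of $n$ is at most $e^{nA_+}$ times that of $-n$. Adding the two gives $\alpha_n(t)<A_+$. This is automatic if $A_+=\infty$, and the lower bound is treated in the same way.

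\emph{Confinement.} The following argument holds in any dimension. Fix $\vect x_0$ and a smooth simple loop $C$ through it that winds once around the observed point or vortex. Let $\rho$ be the distance to $C$, and let $\mc T=\{\rho<2\varepsilon\}$ be a thin tube with closure in $\Omega$. Choose a smooth function $u$ with compact support in $\Omega$ that equals $v(\rho)$ on the closed tube, where $v=0$ on $[0,\varepsilon]$ and $v'>0$ on $(\varepsilon,2\varepsilon]$. Add the potential $U=\kappa k_{\rm B}T\,u$ with $\kappa>0$. The generator $\mc G_\kappa$ of the dynamics then satisfies
\begin{equation}
\mc G_\kappa u=D\left(\nabla^2u+\vect a\cdot\nabla u-\kappa|\nabla u|^2\right).
\end{equation}
On the closed tube, the first two terms are continuous and vanish wherever $\nabla u$ does. By compactness, $\delta_\kappa\equiv\sup_{\mc T}\mc G_\kappa u\to0$ as $\kappa\to\infty$. If $\sigma$ is the exit time from $\mc T$, Dynkin's formula gives
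\begin{equation}
{\rm Prob}(\sigma\le t)\le\frac{t\,\delta_\kappa}{v(2\varepsilon)}\longrightarrow0 .
\label{eq:exit}
\end{equation}

Let $\mc P_s(\vect x|\vect y)$ be the transition density. By the strong Markov property, closed trajectories that leave $\mc T$ contribute $\langle\mc P_{t-\sigma}(\vect x_0|\vect r(\sigma))\,;\,\sigma<t\rangle$ to the return density. For $\vect y\in\partial\mc T$, extend $\mc P_s(\vect x|\vect y)$ by zero to $s\le0$. It has mass at most one and solves the Fokker--Planck equation in the ball $|\vect x-\vect x_0|<\varepsilon$, where the coefficients do not depend on $\kappa$. The interior estimate for parabolic equations, which bounds a non-negative solution at a point by its integral over a surrounding space-time cylinder~\cite{AS}, therefore bounds $\mc P_s(\vect x_0|\vect y)$ uniformly in $s$, $\vect y$ and $\kappa$. By Eq.~\eqref{eq:exit}, the contribution of the escaping trajectories tends to zero. In contrast, trajectories that stay in $\{\rho<\varepsilon\}$ and wind $n$ or $-n$ times make positive contributions that do not depend on $\kappa$. As $\kappa\to\infty$, the difference between the full slope and the slope of trajectories restricted to $\mc T$ thus tends to zero.

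\emph{Conclusion.} In the plane, the potential changes no circulation. By Eq.~\eqref{eq:main} applied in $\mc T$, the restricted slope differs from $\oint_C\vect a\cdot\dd\vect r$ by at most $\int_{\mc T}\dd^2r\,|\nabla\times\vect a|$, for every $\kappa$. The slope can therefore be brought arbitrarily close to the circulation of any simple loop around $\vect z$, and hence toward $A_-$ or $A_+$. Along a linear interpolation between two compactly supported potentials, $\Gamma$ is unchanged and $V$ varies continuously in the supremum norm. The slope is thus continuous and takes all intermediate values. Together with strictness, this proves Eq.~\eqref{eq:range}.

For $d\ge3$, join $\vect x_0$ to a small circle around vortex 1 and to a small circle around vortex 2 that is traversed $j$ times. In these dimensions a slight perturbation makes the resulting closed curve smooth and simple without changing its linking numbers. Any closed trajectory in a thin tube around it is homotopic to a multiple of the curve, so $\Gamma=n_1(\gamma_1+j\gamma_2)$. Time reversal preserves the set of such trajectories, and by Eq.~\eqref{eq:weight} their slope is exactly $\gamma_1+j\gamma_2$. These values are unbounded in both directions. Confinement and continuity then prove Eq.~\eqref{eq:range3}.

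\begin{thebibliography}{99}

\bibitem{AB} Y. Aharonov and D. Bohm, Phys. Rev. \textbf{115}, 485 (1959).

\bibitem{KT} J. M. Kosterlitz and D. J. Thouless, J. Phys. C \textbf{6}, 1181 (1973).

\bibitem{Spitzer} F. Spitzer, Trans. Am. Math. Soc. \textbf{87}, 187 (1958).

\bibitem{Edwards} S. F. Edwards, Proc. Phys. Soc. \textbf{91}, 513 (1967).

\bibitem{Wen} H. Wen and J.-L. Thiffeault, Winding of a Brownian particle around a point vortex, Phil. Trans. R. Soc. A \textbf{377}, 20180347 (2019).

\bibitem{Giraud} O. Giraud, A. Thain, and J. H. Hannay, Shrunk loop theorem for the topology probabilities of closed Brownian (or Feynman) paths on the twice punctured plane, arXiv:nlin/0312047.

\bibitem{Hannay} J. H. Hannay, Winding number correlation for a Brownian loop in a plane, arXiv:1809.08122.

\bibitem{Evans} D. J. Evans, E. G. D. Cohen, and G. P. Morriss, Phys. Rev. Lett. \textbf{71}, 2401 (1993).

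\bibitem{GC} G. Gallavotti and E. G. D. Cohen, Phys. Rev. Lett. \textbf{74}, 2694 (1995).

\bibitem{LS} J. L. Lebowitz and H. Spohn, J. Stat. Phys. \textbf{95}, 333 (1999).

\bibitem{AG} D. Andrieux and P. Gaspard, J. Stat. Phys. \textbf{127}, 107 (2007).

\bibitem{Seifert} U. Seifert, Rep. Prog. Phys. \textbf{75}, 126001 (2012).

\bibitem{MTG} B. Mahault, E. Tang, and R. Golestanian, A topological fluctuation theorem, Nat. Commun. \textbf{13}, 3036 (2022); arXiv:2108.11110.

\bibitem{PE} M. Polettini and M. Esposito, Effective thermodynamics for a marginal observer, Phys. Rev. Lett. \textbf{119}, 240601 (2017).

\bibitem{vdM} J. van der Meer, B. Ertel, and U. Seifert, Thermodynamic inference in partially accessible Markov networks: A unifying perspective from transition-based waiting time distributions, Phys. Rev. X \textbf{12}, 031025 (2022).

\bibitem{Liang} S. Liang and S. Pigolotti, Thermodynamic bounds on time-reversal asymmetry, arXiv:2308.14497.

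\bibitem{Deg} J. Deg\"unther, J. van der Meer, and U. Seifert, Fluctuating entropy production on the coarse-grained level: Inference and localization of irreversibility, arXiv:2309.07665.

\bibitem{Fiusa} G. Fiusa, J. van der Meer, T. Van Vu, V. Wadhia, N. Ares, G. T. Landi, and P. E. Harunari, Thermodynamic inference from excursions into hidden states: theory and quantum-dot experiment, arXiv:2611.37763.

\bibitem{Jia} C. Jia, D.-Q. Jiang, and M.-P. Qian, Cycle symmetries and circulation fluctuations for discrete-time and continuous-time Markov chains, Ann. Appl. Probab. \textbf{26}, 2454 (2016).

\bibitem{PGJ} P. Pietzonka, J. Guioth, and R. L. Jack, Cycle counts and affinities in stochastic models of non-equilibrium systems, Phys. Rev. E \textbf{104}, 064137 (2021).

\bibitem{CF} P. Cartier and D. Foata, \emph{Probl\`emes combinatoires de commutation et r\'earrangements}, Lecture Notes in Mathematics 85 (Springer, 1969).

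\bibitem{Viennot} G. X. Viennot, Heaps of pieces, I: Basic definitions and combinatorial lemmas, in Lecture Notes in Mathematics 1234 (Springer, 1986), p.~321.

\bibitem{Wilson} D. B. Wilson, Generating random spanning trees more quickly than the cover time, in \emph{Proc. 28th ACM Symposium on Theory of Computing} (1996), p.~296.

\bibitem{FM} L. Fredes and J.-F. Marckert, A combinatorial proof of Aldous--Broder theorem for general Markov chains, arXiv:2102.08639.

\bibitem{Kenyon} R. Kenyon, Spanning forests and the vector bundle Laplacian, Ann. Probab. \textbf{39}, 1983 (2011).

\bibitem{Liggett} T. M. Liggett, An invariance principle for conditioned sums of independent random variables, J. Math. Mech. \textbf{18}, 559 (1968).

\bibitem{AS} D. G. Aronson and J. Serrin, Local behavior of solutions of quasilinear parabolic equations, Arch. Ration. Mech. Anal. \textbf{25}, 81 (1967).

\end{thebibliography}

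\end{document}
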